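# A short proof of the Burdzy–Chen–Marshall–Ramanan theorem on obliquely reflected Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burdzy, Chen, Marshall and Ramanan constructed obliquely reflected Brownian motion (ORBM) in the disc for an arbitrary measurable angle of reflection. They identified its stationary law, its rotation rates and the boundary points it visits, and transferred it to simply connected domains. We give a short proof of this theorem from textbook results, without the convergence theorem, stationary density formula and hitting test that the original proof imports. Three definitions in the original statement need correcting, and we prove that each correction is necessary.

## 1. Results

### Setting

Let $\mathbb D$ be the unit disc, $\mathbb T$ its boundary and $\mathbb H$ the upper half-plane. Let $\mathcal T$ be the set of measurable $\theta:\mathbb T\to[-\pi/2,\pi/2]$, modulo null sets, other than the constants $\pm\pi/2$. It carries the weak-\* topology.

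Call $\theta$ *smooth* if it is $C^2$ and $|\theta|<\pi/2$. For smooth $\theta$, ORBM is the solution in $\overline{\mathbb D}$ of

$$dX=d(\text{Brownian motion})+\mathbf v(X)\,dL,\qquad \mathbf v(x)=-x\,(1-i\tan\theta(x)),\tag{1}$$

where $L$ is continuous, nondecreasing and grows only when $X\in\mathbb T$. The solution is unique in law [DI].

Extend $\theta\in\mathcal T$ harmonically, and let $\tilde\theta$ be its conjugate vanishing at $0$. Put

$$\mu_0=\tan\theta(0),\qquad p=\frac{e^{i(\theta+i\tilde\theta)}}{\cos\theta(0)},\qquad \pi h-i\mu=\frac{|p(0)|^2}{p}.\tag{2}$$

The real functions $h$ and $\mu=\pi h\tan\theta$ are those of [BCMR]. Since $\operatorname{Re}p>0$ and $p(0)=1+i\mu_0$, Herglotz's theorem gives a probability measure $\sigma$ with

$$p(z)=i\mu_0+\int_{\mathbb T}\frac{\zeta+z}{\zeta-z}\,\sigma(d\zeta).\tag{3}$$

Conversely, every pair $(\sigma,\mu_0)$ determines such a $p$, and hence $\theta=\arg p$. So does every pair $(h,\mu_0)$ with $h$ a positive harmonic probability density.

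**Paths.** A *tangential arc* is a maximal open arc on which $\theta=\pi/2$ a.e., or on which $\theta=-\pi/2$ a.e. Its *head* is its counterclockwise end in the first case and its clockwise end in the second. A càdlàg path is *admissible* if it moves to the head whenever its left limit lies in the closure of a tangential arc, and has no other jumps.

The *completed graph* of such a path fills in each jump along its arc. A *parametrization* is a continuous curve (position, time) that traces the completed graph in order. Paths converge in $M_1^{\mathcal T}$ if they have parametrizations that converge locally uniformly.

**Windings.** For $z\in\mathbb D$ let $\psi_z(w)=(w-z)/(1-\bar zw)$. Let $\arg_zX_t$ be the continuous argument of $\psi_z$ along the completed graph, and write $\arg=\arg_0$. An excursion from $\mathbb T$ over $(t_1,t_2)$ is *large* if $|\arg_zX_{t_2-}-\arg_zX_{t_1}|>2\pi$. Let $\arg_z^*X_t$ be $\arg_zX_t$ minus the increments it has accumulated during large excursions up to time $t$.

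### The theorems

**Theorem A** ([BCMR, Theorem 3.5]). *Let $\theta\in\mathcal T$. There exist smooth $\theta_k\to\theta$. For any such sequence let $X^k$ solve (1), with $X^k_0=z_k\to z_0\in\mathbb D\setminus\{0\}$.*

1. *$X^k$ converges weakly in $M_1^{\mathcal T}$ to a conservative strong Markov process $X$ started at $z_0$, whose law does not depend on the sequence. Its paths are admissible, and it is Brownian motion until it hits $\mathbb T$.*
2. *The finite-dimensional distributions converge.*
3. *$h(z)\,dz$ is the unique stationary law of $X$.*
4. *On admissible paths avoiding $0$, the functional $\arg$ is continuous from $M_1^{\mathcal T}$ to $M_1$, when initial arguments are chosen to converge. Moreover $\arg X^k_t\Rightarrow\arg X_t$ for each $t$.*
5. *From every starting point, $t^{-1}\arg X_t-\mu_0$ converges in law to the standard Cauchy distribution.*
6. *From every starting point and for every $z\in\mathbb D$, $t^{-1}\arg_z^*X_t\to\mu(z)$ a.s.*
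7. *The completed graph visits $x\in\mathbb T$ with probability one if*
$$\int_0^1e^{-\tilde\theta(rx)}\cos\theta(rx)\,\frac{dr}{1-r}<\infty,\tag{4}$$
*and with probability zero otherwise.*
8. *The convergence in part 1 holds for all sequences $\theta_k\to\theta$ in $\mathcal T$, smooth or not.*

**Theorem B** ([BCMR, Theorem 3.15]). *Let $f:\mathbb D\to D$ be a conformal bijection with $\kappa=\int_Dh\circ f^{-1}<\infty$. Put $\hat c_t=\int_0^t|f'(X_s)|^2ds$ and $\hat X=f(X\circ\hat c^{-1})$, reading boundary values as prime ends.*

1. *The clock $\hat c$ is finite and unbounded, and $\hat X$ is Brownian motion between boundary visits.*
2. *$\hat X$ has stationary density $h\circ f^{-1}/\kappa$, and $t^{-1}\arg^*_zX_{\hat c^{-1}(t)}\to\mu(z)/\kappa$ a.s.*
3. *Every positive harmonic probability density on $D$ arises in this way, with any prescribed $\mu_0$.*
4. *If $D$ and $\theta$ are smooth, $\hat X$ is the classical ORBM with angle $\theta\circ f^{-1}$.*

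Our definitions differ from those in the arXiv version of [BCMR] in three places. Section 9 shows that the theorem is false without each change.

- **(C1)** A jump may start from an endpoint of a tangential arc, and not only from its interior.
- **(C2)** $\arg^*_z$ also discards a large excursion that is still in progress.
- **(C3)** Discarded windings about $z$ are measured with $\psi_z$. The proof in [BCMR] does this, but the displayed definition there uses the Euclidean angle.

### Previous proofs and what is new

The only proof I know is that of [BCMR], and it depends on three other papers.

- Parts 1 and 2 are referred to the half-plane theorem of Burdzy and Marshall [BM93], with the adaptation to the disc omitted.
- Part 3 uses the formula of Harrison, Landau and Shepp [HLS].
- Part 7 quotes the test of [BM92], as extended in [BM93].

Parts 5 and 6 are proved in [BCMR] through winding tail estimates, third moments and a coupling, all uniform in $k$.

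I keep the basic idea of [BM93], which is to map conformally onto a domain where reflection is vertical. The use of Pick functions to build martingales for variable reflection goes back to Rogers [R]. The simplification comes from three arguments.

- **Convergence.** The conformal maps converge up to the boundary on almost every vertical line. This one fact gives both compactness of the paths and identification of their limit.
- **Winding.** The real part of the map is linear up to a bounded error. This gives a pathwise identity that replaces the tail, moment and coupling estimates.
- **Hitting.** One explicit family of harmonic functions gives both directions of the test.

The proof also yields more than was stated. All the processes are built from one Brownian motion, and explicit parametrizations of them converge in probability.

Besides standard stochastic calculus and Brownian excursion theory [RY] and Birkhoff's theorem, we use Carathéodory's kernel theorem [P, §1.4] in the following form. Suppose univalent maps $g_k$ converge locally uniformly to a univalent $g$, and let $\Omega_k,\Omega$ be their images. Then each compact subset of $\Omega$ eventually lies in $\Omega_k$, and $g_k^{-1}\to g^{-1}$ uniformly on it. Also, each point of $\partial\Omega$ is a limit of points of $\partial\Omega_k$.

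## 2. The conformal map

Choose $w_0\in\mathbb H$ with $e^{iw_0}=z_0$. Define $g=u+iv$ on $\mathbb H$ by $g'(w)=p(e^{iw})$ and $g(w_0)=0$. By (3),

$$g(w)=\text{const}+(1+i\mu_0)w+2i\int_{\mathbb T}\log(1-e^{iw}\bar\zeta)\,\sigma(d\zeta).\tag{5}$$

The last term is bounded for $\operatorname{Im}w\ge1$, and its real part is bounded by $\pi$ everywhere. In particular,

$$u(w)=\operatorname{Re}w-\mu_0\operatorname{Im}w+O(1).\tag{6}$$

It follows that preimages of bounded sets are bounded.

We also regard $\sigma$ as a periodic measure on $\mathbb R$. A *gap* is the closure of a component of $\mathbb R\setminus\operatorname{supp}\sigma$. Two gaps can meet only at an atom.

**Lemma 1.**

(a) *$g$ maps $\mathbb H$ univalently onto $\Omega=\{q:\operatorname{Im}q>\phi(\operatorname{Re}q)\}$, where $\phi:\mathbb R\to[-\infty,\infty)$ is upper semicontinuous. The function $\operatorname{Im}g^{-1}$ increases along upward vertical lines.*

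(b) *$v$ extends upper semicontinuously to $\overline{\mathbb H}$, with $v=-\infty$ at atoms of $\sigma$. The function $u$ extends continuously to the other real points, where $u(x')-u(x)=2\pi\sigma[x,x']$ for $x<x'$.*

(c) *Inside a gap $J$, $u$ is a constant $u_J$ and $v$ is strictly concave. On $J$, $v$ has a unique maximizer $\gamma_J$, and $v(\gamma_J)\le\phi(u_J)$. The lifts of the tangential arcs are exactly the components of the sets $J^\circ\setminus\{\gamma_J\}$, and their heads are the points $\gamma_J$.*

*Proof.* (a) Difference quotients of $g$ are averages of $g'$, so they have positive real part. Hence $g$ is univalent. The upward derivative of $\operatorname{Im}g^{-1}$ is $\operatorname{Re}(1/g')>0$. The preimage of a bounded upward segment starting in $\Omega$ therefore stays in a compact subset of $\mathbb H$, so the segment cannot leave $\Omega$. Finally, $\Omega$ is open, and $u$ takes every real value by (6).

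(b) Take real and imaginary parts in (5). Use Fatou's lemma for $v$. For $u$, use bounded convergence and $\arg(1-e^{i\alpha})=(\alpha-\pi)/2$ for $0<\alpha<2\pi$.

(c) On $\mathbb R$,
$$v(x)=\text{const}+\mu_0x+2\int_{[0,2\pi)}\log\Big|2\sin\frac{x-\alpha}2\Big|\,\sigma(d\alpha).$$
This is strictly concave inside $J$. It is concave and upper semicontinuous on $J$, hence continuous as a map into $[-\infty,\infty)$.

The map $g$ extends analytically across $J^\circ$. Its values there lie outside $\Omega$, because $g:\mathbb H\to\Omega$ is a homeomorphism. Thus $v\le\phi(u_J)$ on $J$.

On $J^\circ$ we have $g'=iv'$, so $\theta=\pi/2$ to the left of $\gamma_J$ and $\theta=-\pi/2$ to its right. Conversely, $p$ extends across any tangential arc by Schwarz reflection of $\theta$, with $\operatorname{Re}p=0$ there. So $\sigma$ vanishes on that arc. ∎

The angles $x\mapsto\theta(rx)$ are smooth and converge to $\theta$ as $r\uparrow1$. They correspond to the functions $p(rz)$.

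Now take any smooth $\theta_k\to\theta$, and choose $w_k\to w_0$ with $e^{iw_k}=z_k$. An index $k$ marks the corresponding objects. Since $\theta_k\in C^2$, we have $p_k\in C^1(\overline{\mathbb D})$ and $\operatorname{Re}p_k>0$ on $\overline{\mathbb D}$. So $g_k:\overline{\mathbb H}\to\overline{\Omega}_k$ is a $C^2$ diffeomorphism and $\phi_k$ is continuous. Weak-\* convergence gives $p_k\to p$ and $g_k\to g$ locally uniformly.

**Lemma 2.**

(a) *If $g_k(w_k')\to q$, then $(w_k')$ is bounded. If $q\in\Omega$, then $w_k'\to g^{-1}(q)$. Otherwise $\operatorname{Im}w_k'\to0$.*

(b) *Every subsequence has a further subsequence along which, for a.e. real $x$, $g_k\to g$ uniformly on $x+i[0,1]$. Here $g(x)$ is the vertical limit. We call such $x$ **good**.*

*Proof.* (a) The bounds following (5) are uniform in $k$, which gives boundedness. The case $q\in\Omega$ is the kernel theorem. Any limit point $w\in\mathbb H$ satisfies $g(w)=q$, which is impossible if $q\notin\Omega$.

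(b) By (3), $\int_0^{2\pi}|g_k'(x+iy)|\,dx\le C\log(2/y)$ for $0<y\le1$, uniformly in $k$, and likewise for $g$. Dominated convergence in $y$ gives
$$\int_0^{2\pi}\!\!\int_0^1|g_k'-g'|(x+iy)\,dy\,dx\to0.$$
Along a subsequence, the inner integral tends to $0$ for a.e. $x$. Since it is periodic in $x$ and $g_k(x+i)\to g(x+i)$, the claim follows. ∎

## 3. Convergence of the paths

Let $W$ be a complex Brownian motion started at $0$. Reflect it vertically:

$$K_t=\sup_{t'\le t}\big(\phi(\operatorname{Re}W_{t'})-\operatorname{Im}W_{t'}\big)^+,\qquad Z=W+iK.\tag{7}$$

By upper semicontinuity, $K$ is finite and right-continuous. Also $K_0=0$ and $\operatorname{Im}Z\ge\phi(\operatorname{Re}Z)$.

Call $t$ *interior* if $Z_t\in\Omega$. The interior times form an open set on which $K$ is locally constant. This set a.s. has full Lebesgue measure. Indeed, fix $t>0$. By time reversal, a.s. some $W_{t'}$ with $t'<t$ lies directly below $W_t$. Then $Z_t$ lies strictly above $Z_{t'}$, so $t$ is interior.

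Following a device of Kurtz [K], we parametrize by $s=t+K_t$:
$$\tau(s)=\inf\{t:t+K_t\ge s\},\qquad \Lambda(s)=W_{\tau(s)}+i\,(s-\tau(s)).$$
The continuous curve $\Lambda$ is $Z$ with its jumps filled in. Use the same $W$ for every $k$, and put $V_k=g_k^{-1}\circ\Lambda_k$.

**Proposition 3.** *Almost surely, $(V_k,\tau_k)\to(V,\tau)$ locally uniformly, where $V$ depends only on $g$ and $W$. The càdlàg path $U_t=V(t+K_t)$ equals $g^{-1}(Z_t)$ at interior times and is real at all other times. The path $e^{iU}$ is admissible, $(e^{iV},\tau)$ parametrizes it, and $V$ avoids the atoms of $\sigma$.*

*Proof.* **Step 1: $\Lambda_k\to\Lambda$.** For rational $\ell>0$, let $T_\ell$ be the exit time of $W+i\ell$ from $\Omega$. Then $K_t\ge\ell$ if and only if $T_\ell\le t$. The kernel theorem gives $\liminf T^k_\ell\ge T_\ell$.

In any time interval $(T_\ell,T_\ell+\varepsilon)$, the path $W+i\ell$ a.s. makes a loop around some disc centred at its exit point. For large $k$ that disc contains a point outside $\Omega_k$. The downward ray from this point lies outside $\Omega_k$ and meets the loop. Hence $T^k_\ell\to T_\ell$.

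It follows that $K^k\to K$ at continuity points of $K$. The 1-Lipschitz functions $\tau_k$ therefore converge to $\tau$, and $\Lambda_k\to\Lambda$ locally uniformly.

The rest of the proof is deterministic. Along a subsequence as in Lemma 2(b), that lemma gives the following principle.

> (∗) If $x$ is good, $\operatorname{Re}V_k(s_k)=x$, $s_k\to s$ and $\Lambda(s)\notin\Omega$, then $\Lambda(s)=g(x)$.

**Step 2: compactness.** By Lemma 2(a), the $V_k$ are locally uniformly bounded. Suppose they are not equicontinuous on some compact interval. Then, along a subsequence, there are $s_k',s_k''\to s$ such that $V_k(s_k')$ and $V_k(s_k'')$ have different limits. By Lemma 2(a), $\Lambda(s)\notin\Omega$ and both limits are real.

By the intermediate value theorem and (∗), $g(x)=\Lambda(s)$ for a.e. $x$ between the two limits. Constancy of $u$ puts this interval in a gap. Constancy of $v$ then contradicts strict concavity.

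**Step 3: identification.** Let $V$ be a subsequential limit. By Lemma 2(a), $V=g^{-1}\circ\Lambda$ where $\Lambda\in\Omega$, and $V$ is real elsewhere. Thus $U_{t-}=V(t+K_{t-})$ and $U_t=V(t+K_t)$ are the one-sided limits of $g^{-1}(Z)$ along interior times. They do not depend on the subsequence.

It remains to identify $V$ on each nondegenerate interval $I=[t+K_{t-},t+K_t]$. There $\Lambda$ runs injectively up a vertical segment outside $\Omega$.

Suppose $s'<s''$ lie in $I$ and a good $x$ lies strictly between $V(s')$ and $V(s'')$. By (∗), some $s\in(s',s'')$ satisfies $V(s)=x$ and $\Lambda(s)=g(x)$. The second equation has at most one solution in $I$. So $V$ cannot cross a good point twice, and it is monotone on $I$.

The same equation prescribes when $V$ passes almost every point between $U_{t-}$ and $U_t$. This determines $V$ on $I$, so the whole sequence converges.

**Step 4: the jumps.** At interior times $U$ is continuous. At any other time, $U_{t-}$ and $U_t$ are real. Taking limits along interior times in Lemma 1(b) gives
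$$v(U_{t-})\ge\operatorname{Im}Z_{t-},\qquad v(U_t)\ge\operatorname{Im}Z_t.$$
So neither point is an atom, and therefore
$$u(U_{t-})=u(U_t)=\operatorname{Re}W_t.\tag{8}$$
Hence the two points coincide or lie in one gap. If either lies in a gap $J$, then both do, and
$$v(U_t)\ge\operatorname{Im}Z_t\ge\phi(u_J)\ge v(\gamma_J).$$
Thus $U_t=\gamma_J$. By Lemma 1(c), this is admissibility. ∎

## 4. The clock: parts 1, 2, 4 and 8

Put $\xi=e^{iU}$ and $Y=\operatorname{Im}U$. Note that $Y$ is continuous. Let $a=1/p(\xi)$, which is defined at a.e. time, and set
$$B_t=\int_0^ta\,dW,\qquad A_t=\int_0^t|a|^2ds,\qquad c_t=\int_0^t|\xi a|^2ds.$$
Lemma 4 below shows that these exist.

For a smooth angle, Itô's formula gives $dU=a\,(dW+i\,dK)$. With $dL=\operatorname{Re}a\,dK$, we get
$$d\xi=i\xi\,dB+\mathbf v(\xi)\,dL.\tag{9}$$
Skorokhod's lemma then gives
$$Y=Y_0+\operatorname{Im}B+L,\qquad L_t=\sup_{s\le t}(-Y_0-\operatorname{Im}B_s)^+.\tag{10}$$

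**Lemma 4.** *For every $t$, $\int_0^t|a^k-a|^2ds\to0$ in probability.*

*Proof.* By Proposition 3, $a^k\to a$ at interior times. Also, the events $E_n=\{\sup_k\sup_{s\le t}Y^k_s<n\}$ increase to an event of probability one.

Let $\chi(0)=\chi'(0)=0$ and $\chi''=2\cdot\mathbf 1_{[0,\varepsilon]}$, so that $0\le\chi(y)\le2\varepsilon y$. Apply Itô's formula to $\chi(Y^k)$, stopped when $Y^k$ reaches $n$. The $dL$ term vanishes, so
$$\mathbb E\Big[\mathbf 1_{E_n}\int_0^t|a^k|^2\,\mathbf 1_{\{Y^k\le\varepsilon\}}\,ds\Big]\le2\varepsilon n.$$
On $\{Y^k>\varepsilon\}$, the $a^k$ are bounded uniformly in $k$. Thus $|a^k|^2$ is uniformly integrable on $E_n\times[0,t]$, and Vitali's theorem applies. ∎

Consequently $B^k\to B$ and $c^k\to c$ locally uniformly in probability, and (10) holds for every $\theta$. Moreover, $U-B$ is constant on intervals of interior times, by Itô's formula for $g^{-1}$.

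**The time change.** By recurrence, $W$ visits $g(\{\operatorname{Im}w>n\})$ for every $n$. Since $Z$ lies above $W$, Lemma 1(a) shows that $Y$ is unbounded. By (10), $A_\infty=\infty$. Hence $B=\beta\circ A$ for a complex Brownian motion $\beta$.

Let $\hat Y$ be the Skorokhod reflection of $Y_0+\operatorname{Im}\beta$. Then $Y=\hat Y\circ A$ and $c_t=\int_0^{A_t}e^{-2\hat Y}$. Since $\hat Y$ is recurrent, $c$ is a homeomorphism of $[0,\infty)$. Define
$$X=\xi\circ c^{-1}.$$

By (9), $X$ solves (1) when $\theta$ is smooth. For every $\theta$, it is Brownian motion until it hits $\mathbb T$, since $d\xi=i\xi\,dB$ until then.

The process $|X|$ is the same functional of $|z_0|$ and $\operatorname{Im}\beta$ for every $\theta$. It is therefore the reflected Bessel process of the case $\theta=0$. In particular, $0<|X_t|<1$ a.s. for each $t$.

**Convergence.** The curve $(e^{iV},c\circ\tau)$ parametrizes $X$, and
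$$(V_k,c^k\circ\tau_k)\to(V,c\circ\tau)\quad\text{locally uniformly, in probability.}\tag{11}$$
This gives the convergence in part 1. Since $X$ is a.s. continuous at each fixed $t$, we also get $X^k_t\to X_t$ and $\arg X^k_t\to\arg X_t$ in probability. This proves part 2 and the second claim of part 4.

For the first claim of part 4, locally uniformly convergent curves in $\mathbb C\setminus\{0\}$ have locally uniformly convergent continuous arguments. The argument of a parametrization of a path parametrizes the $\arg$ of that path.

For part 8, note that $\mathcal T$ and convergence in probability are metrizable. Given arbitrary $\theta_k\to\theta$, use (11) to choose a smooth $\theta_k'$ within $1/k$ of $\theta_k$ whose parametrization is within $1/k$ of that for $\theta_k$. Then apply (11) to $\theta_k'\to\theta$.

**The strong Markov property.** After a finite stopping time $T$, the process $Z$ is given by (7) with the Brownian motion $Z_T+W_{T+\cdot}-W_T$. The future of $X$ is a functional of the future of $Z$. Also, $U_T$ determines $Z_T$: it equals $g(U_T)$ if $U_T\in\mathbb H$, and $u(U_T)+i\phi(u(U_T))$ otherwise.

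Changing $w_0$, or shifting $U$ by $2\pi$, only translates $\Omega$ and $Z$. So the conditional law of the future of $X$ depends only on its present position. This completes part 1.

**Other starting points.** To start at $0$, run Brownian motion to radius $1/2$ and continue as above.

Starting points on $\mathbb T$ appear only in parts 5 and 6, and [BCMR] does not define the corresponding laws. These parts depend only on the path after time $1$. They therefore hold for any entrance law that puts $X_1$ in $\mathbb D\setminus\{0\}$. Such laws exist: let $z_k\to z\in\mathbb T$ and take subsequential limits of the laws at positive rational times. The limits are carried by $\mathbb D\setminus\{0\}$ because of the Bessel description, and they form an entrance law by part 8.

In Sections 5 and 6, time is that of $X$, and we write $B,A,L$ for their compositions with $c^{-1}$. Itô's formula for $e^{-2Y}$ shows that $|X_t|^2-2t+2L_t$ is a martingale with bracket at most $4t$. Hence
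$$L_t/t\to1\quad\text{a.s. and in }L^2.\tag{12}$$

## 5. Stationarity: part 3

First suppose that $p$ is holomorphic, with positive real part, near $\overline{\mathbb D}$. Let $(m,\lambda)$ be a limit point, as $t\to\infty$, of the measures
$$m_t=\frac1t\,\mathbb E\int_0^t\delta_{X_s}\,ds,\qquad \lambda_t=\frac1t\,\mathbb E\int_0^t\delta_{X_s}\,dL_s.$$
Itô's formula gives the basic adjoint relation (cf. [HW]):
$$\tfrac12\int\Delta F\,dm+\int\partial_{\mathbf v}F\,d\lambda=0,\qquad F\in C^2(\overline{\mathbb D}).$$

Take $F$ holomorphic with $F'=z^{n-1}p$, where $n\ge1$. Since $\mathbf v(x)=-x\bar p/\operatorname{Re}p$, we get $\int x^nh^{-1}d\lambda=0$. So $\lambda=c_0h\,|dx|$ for a constant $c_0$.

Next take $F$ vanishing on $\mathbb T$. Green's formula turns the relation into $\int\Delta F\,dm=2c_0\int h\,\Delta F\,dz$. Since $\Delta F$ can be any polynomial, $m=2c_0h\,dz$, and so $c_0=1/2$. Thus
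$$m_t\to h\,dz,\qquad\lambda_t\to\tfrac12h\,|dx|.\tag{13}$$

Let $P_s$ be the semigroup of $X$. For continuous $F$, the function $P_sF$ is bounded, and continuous on $\mathbb D\setminus\{0\}$. Also $m_t(P_sF-F)\to0$. So $h\,dz$ is stationary.

For general $\theta$, use $p_k(z)=p(r_kz)$ with $r_k\uparrow1$. Then $h_k\to h$ in $L^1$ by Scheffé's lemma, and $P^k_sF\to P_sF$ boundedly on $\mathbb D\setminus\{0\}$. So stationarity passes to the limit. Uniqueness follows from the next lemma.

**Lemma 5.** *Let $F\ge0$ be Borel and locally bounded on $\mathbb D$, with $\int Fh<\infty$. From every starting point in $\mathbb D$,*
$$\frac1t\int_0^tF(X_s)\,ds\to\int Fh\quad\text{a.s.}$$

*Proof.* If $E$ is a shift-invariant event, then $z\mapsto\mathbb P_z(E)$ is harmonic on $\mathbb D$. By Lévy's zero–one law, $\mathbb P_{X_t}(E)\to\mathbf 1_E$. Since $X$ comes arbitrarily close to $0$ at arbitrarily late times, $\mathbf 1_E=\mathbb P_0(E)$ a.s.

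So the stationary process is ergodic, and Birkhoff's theorem gives the claim for a.e. starting point. The probability of the claim is also harmonic in the starting point, so it equals one everywhere. ∎

## 6. Winding: parts 5 and 6

Since $dW=p(\xi)\,dB$, the time-changed process $\operatorname{Re}W$ equals
$$\operatorname{Re}B-\mu_0\operatorname{Im}B+M,\qquad M=\operatorname{Re}\int\big(p(X)-p(0)\big)\,dB.$$
By (6) and (8), it also equals $\arg X+\mu_0\log|X|+O(1)$. Comparing the two expressions and using (10), we obtain
$$\arg X_t=\operatorname{Re}B_t+\mu_0L_t+M_t+O(1).\tag{14}$$

The bracket of $M$ is $\int_0^tF(X_s)\,ds$, where $F(z)=|p(z)-p(0)|^2/|z|^2$. This $F$ is continuous on $\mathbb D$. Moreover $\int Fh<\infty$, because $|p|^2h$ is a constant multiple of the positive harmonic function $\operatorname{Re}p$. Lemma 5 gives $\langle M\rangle_t=O(t)$, so $M_t=o(t)$. By (12),
$$\arg X_t-\operatorname{Re}B_t=\mu_0t+o(t)\quad\text{a.s.}\tag{15}$$
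The left side is constant during each excursion. Everything is now reduced to normal reflection in the half-plane.

**Part 5.** Let $S_\ell=\inf\{s:Y_0+\operatorname{Im}\beta_s<-\ell\}$, and let $G,G'$ be independent standard normal variables. Then $S_\ell$ has the law of $(Y_0+\ell)^2/G^2$.

By (12), eventually $S_{(1-\varepsilon)t}\le A_t\le S_{(1+\varepsilon)t}$. Hence $A_t/t^2\Rightarrow1/G^2$. Now $A_t$ is a functional of $\operatorname{Im}\beta$, so it is independent of $\operatorname{Re}\beta$. Therefore
$$t^{-1}\operatorname{Re}B_t=t^{-1}\operatorname{Re}\beta_{A_t}\Rightarrow G'/|G|,$$
which is standard Cauchy. Apply (15).

**Part 6 for $z=0$.** The process $\operatorname{Re}\beta_{S_\ell}$ is a Cauchy process with Lévy measure $dy/(\pi y^2)$ [S]. Its jumps are the net windings of the excursions. Removing the jumps larger than $2\pi$ leaves a symmetric Lévy process with bounded jumps, which is $o(\ell)$ a.s.

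It remains to control the winding inside excursions that are not large. Let $y>4\pi$. By the reflection principle, those whose winding reaches $\pm y$ at some moment have intensity at most
$$2\int_{2y-2\pi}^{2y+2\pi}\frac{dy'}{\pi y'^2}=O(y^{-2}).$$
Since $\int^\infty(\varepsilon\ell)^{-2}d\ell<\infty$, only finitely many of them, at local times $\ell\ge1$, reach $\pm\varepsilon\ell$. Together with (12) and (15), this gives $\arg_0^*X_t=\mu_0t+o(t)$.

**Part 6 for general $z$.** Since $X$ is Brownian between boundary visits, it avoids $0$ and $z$ at positive times. By restarting at time $1$, we may assume $X_0\notin\{0,z\}$.

Let $X'$ be $\psi_z(X)$, time-changed by $c'_t=\int_0^t|\psi_z'(X_s)|^2ds$. Then $X'$ is ORBM with angle $\theta\circ\psi_z^{-1}$. For smooth angles this is Itô's formula. The general case follows from (11), because the clocks converge by bounded convergence.

The case already proved gives $\arg_z^*X_t/c'_t\to\tan\theta(z)$. Lemma 5 gives
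$$c'_t/t\to\int h\circ\psi_z^{-1}=\pi h(z).$$
The product of these two limits is $\mu(z)$. ∎

## 7. Hitting a point: part 7

Since $|\zeta-rx|\asymp1-r+|\zeta-x|$, formula (3) shows that (4) is equivalent to
$$\int\frac{\sigma(d\zeta)}{|\zeta-x|}<\infty.\tag{16}$$
This reformulation is [BCMR, Proposition 3.7].

For $0<r\le1$, define
$$R_r(z)=\frac{x+rz}{x-rz}-i\mu_0,\qquad N_r(z)=|p(0)|^2\log|z|+\operatorname{Re}\int_0^z\big(pR_r-|p(0)|^2\big)(w)\,\frac{dw}{w}.$$
Locally, $N_r$ is the real part of a primitive of $pR_r/z$.

**The martingale.** We return to the time of $W$. For a smooth angle, Itô's formula gives
$$dN_r(\xi)=-\operatorname{Im}\big(R_r(\xi)\,dW\big)-\operatorname{Re}R_r(\xi)\,dK.$$
Here $\operatorname{Re}R_r\ge0$, and $\operatorname{Re}R_1=0$ on $\mathbb T\setminus\{x\}$. Passing to the limit along $p_k(z)=p(r_kz)$ shows that, at interior times,
$$N_r(\xi_t)\le M^r_t:=N_r(z_0)-\operatorname{Im}\int_0^tR_r(\xi)\,dW\qquad(r<1).\tag{17}$$
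Indeed, the stochastic integrals converge by bounded convergence.

For $r=1$, equality holds in (17) until the completed graph reaches $x$. To see this, suppose the graph stays at distance greater than $\delta$ from $x$ up to an interior time $t$. By Proposition 3, so does $\xi^k$ for large $k$. We may then replace $R_1$ by a bounded continuous function and pass to the limit as before.

**A formula for $N_r$.** Let $\omega$ denote harmonic measure in $\mathbb D$. Put $\nu_r=\omega(rx,\cdot)$ for $r<1$, and $\nu_1=\delta_x$. Write $p=P+i\mu_0$ and $R_r=Q-i\mu_0$, where $P$ and $Q$ are the Herglotz integrals of $\sigma$ and $\nu_r$. Then
$$pR_r-|p(0)|^2=(PQ-1)+i\mu_0(Q-P).$$
As in (5), the last term contributes at most $2\pi|\mu_0|$ in absolute value to $N_r$.

For distinct $\eta,\zeta\in\mathbb T$, let $I_{\eta\zeta}$ be the shorter arc joining them, and let $\alpha=\alpha_{\eta\zeta}$ be its length. By symmetry, assume that it runs counterclockwise from $\eta$. Partial fractions give
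$$\operatorname{Re}\int_0^z\Big(\frac{\eta+w}{\eta-w}\,\frac{\zeta+w}{\zeta-w}-1\Big)\frac{dw}w=2\cot\frac\alpha2\,\arg\frac{1-z\bar\zeta}{1-z\bar\eta}=\cot\frac\alpha2\,\big(2\pi\omega(z,I_{\eta\zeta})-\alpha\big).$$
Since $0\le\alpha\cot(\alpha/2)\le2$,
$$N_r(z)=|p(0)|^2\log|z|+2\pi\iint\cot\frac{\alpha_{\eta\zeta}}2\;\omega(z,I_{\eta\zeta})\,\nu_r(d\eta)\,\sigma(d\zeta)+O(1),\tag{18}$$
uniformly in $r$ and $z$. For $r=1$ we assume here that $\sigma\{x\}=0$.

**If (16) holds.** Then (18) gives $N_1\le|p(0)|^2\log|z|+C$. Recall that $\inf_t|\xi_t|=0$. On the event that the graph avoids $x$, the process $M^1$ is therefore bounded above and unbounded below. For a time-changed Brownian motion, this has probability zero.

**If (16) fails.** Atoms are never visited, by Proposition 3, so assume $\sigma\{x\}=0$. Then $x\in\operatorname{supp}\sigma$, so $x$ is not interior to a jump arc. A visit to $x$ thus means that $x=\xi_t$ or $x=\xi_{t-}$ for some $t$.

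Put $n_r=\liminf_{z\to x}N_r(z)$. By (18) and Fatou's lemma,
$$n_r\ge-C+2\pi\iint_{\{x\in I^\circ_{\eta\zeta}\}}\cot\frac{\alpha_{\eta\zeta}}2\,\nu_r(d\eta)\,\sigma(d\zeta).$$
As $r\uparrow1$, the measure $\nu_r$ concentrates at $x$, with half of its mass on each side. A second use of Fatou's lemma gives
$$\liminf_{r\uparrow1}n_r\ge-C+\pi\int\cot\frac{\alpha_{x\zeta}}2\,\sigma(d\zeta)=\infty.$$

Fix $0<\rho<|z_0|$ and stop when $|\xi|=\rho$. By (17) and (18), the stopped martingale $M^r$ is at least $-C_\rho$, uniformly in $r$. If $x$ is visited before stopping, then $M^r$ reaches $n_r$, because interior times are dense. By the maximal inequality, this has probability at most
$$\frac{N_r(z_0)+C_\rho}{n_r+C_\rho}.$$
This tends to $0$ as $r\uparrow1$, since $N_r(z_0)\to N_1(z_0)$. Letting $\rho\downarrow0$ completes the proof of Theorem A. ∎

## 8. Proof of Theorem B

Lemma 5 with $F=|f'|^2$ gives $\hat c_t/t\to\kappa$. So the clock is finite and unbounded, and the rotation rate follows from Theorem A(6). Lévy's conformal invariance theorem shows that $\hat X$ is Brownian motion between boundary visits.

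As a time change of a strong Markov process, $\hat X$ is Markov. Let $\hat P_s$ be its semigroup, and put $\hat h=h\circ f^{-1}/\kappa$. For bounded Borel $F\ge0$, apply Lemma 5 to $|f'|^2\,(F\circ f)$. This gives
$$\frac1t\int_0^tF(\hat X_s)\,ds\to\int F\hat h\quad\text{a.s.}$$
Apply this to both $F$ and $\hat P_sF$, and take expectations. The two expected averages differ by $O(1/t)$, so $\int(\hat P_sF)\hat h=\int F\hat h$. This proves parts 1 and 2.

For part 3, let $\hat h$ and $\mu_0$ be given. Set $h=\hat h\circ f/(\pi\hat h(f(0)))$ and recover $\theta$ from (2). Then $\kappa<\infty$ and the stationary density is $\hat h$.

In part 4, $f$ extends to a smooth angle-preserving diffeomorphism of the closures. Itô's formula applied to (1) gives the claim. ∎

## 9. The three corrections are necessary

**(C1).** Take $\mu_0=0$, and let $\sigma$ have density $\frac12\sin\alpha$ at $e^{i\alpha}$ for $0<\alpha<\pi$. The lower semicircle is a gap. By symmetry, both of its tangential arcs have head $-i$.

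Condition (16) holds at $x=1$, so the completed graph a.s. visits $1$. But $1$ is not interior to a jump arc, and admissibility rules out $X_t=1$. Hence a.s. $X_{t-}=1$ and $X_t=-i$ for some $t$. This jump starts outside every open tangential arc, which [BCMR, Definition 3.4(iii)] forbids.

**(C2).** Suppose a large excursion is subtracted only when it ends. The resulting process then jumps at that time by minus the net winding of the excursion.

Since $\int^\infty d\ell/\ell=\infty$, there are a.s. arbitrarily large local times $\ell$ at which this winding exceeds $\ell$. By (12), the process divided by $t$ has jumps of size at least $1/2$ at arbitrarily late times. So it does not converge, even for $\theta=0$. The two definitions agree at all times outside large excursions.

**(C3).** Let $z\in(0,1)$, and let $X'$ be as in Section 6. The Euclidean angle about $z$ equals $\arg X'+b(X')$, where $b(\zeta)=-\arg(1+z\zeta)$. On the lifted boundary, both angles are strictly increasing and gain $2\pi$ per turn, so they define the same large excursions.

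Up to a bounded term, the two truncated windings differ by $\Sigma_t$, the sum of the increments of $b(X')$ over large excursions begun by time $t$. Choose $\theta$ so that $X'$ has stationary density $(1+\frac12\operatorname{Im}\zeta)/\pi$. The compensation formula for excursions and (13) give
$$\frac{\mathbb E\Sigma_t}t\to\int_0^{2\pi}\!\!\int_{|y|>2\pi}\big(b(e^{i(\alpha+y)})-b(e^{i\alpha})\big)\,\frac{dy}{\pi y^2}\,\Big(1+\frac{\sin\alpha}2\Big)\frac{d\alpha}{2\pi}=\frac z4\int_{|y|>2\pi}\frac{1-\cos y}{\pi y^2}\,dy>0.$$

The large excursions form a Poisson process in local time. So $\Sigma_t/t$ is bounded in $L^2$ for $t\ge1$, by (12), and it cannot tend to $0$ a.s. The Euclidean version therefore does not converge a.s. to $\mu(z)$.
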